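\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{Ahlfors-regular sets with heavy lines in almost every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Bd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
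\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
A line is heavy for a $t$-dimensional planar set if it meets the set in Hausdorff dimension larger than $t-1$, the value predicted by Marstrand's slicing theorem. For several classes of dynamically defined sets, a generic direction contains no heavy lines.

We show that Ahlfors-regularity alone does not have this effect. For every $t\in[1,\frac32)$ we construct an Ahlfors $t$-regular set with heavy lines in almost every direction. We also construct a Lipschitz function $f$ such that, for almost every $a\in[-1,1]$, the positive-dimensional level sets of $f(x)-ax$ cover a set of dimension $1$.

D\k{a}browski proved that the heavy lines of an Ahlfors-regular set generically cover a set of dimension at most $1$, even if the slices are measured by upper box dimension, and he asked how sharp this is. We show that his theorem is sharp for every $t\in(1,2)$. For slices measured by Hausdorff dimension, the bound is sharp among sets which are regular up to a factor $r^{o(1)}$.
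\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the exceptional lines in Marstrand's slicing theorem \cite{Mar}. For the following version, see \cite[Theorems 7.7 and 10.10]{Mat95}.

\begin{thm}[Marstrand]\label{t:mar}
Let $u\in(1,2)$, and let $B\subset\R^2$ be a Borel set with $0<\mathcal H^u(B)<\infty$. For almost every $e\in S^1$, almost all lines $\ell$ parallel to $e$ satisfy $\Hd(B\cap\ell)\le u-1$, and equality holds for a family of such lines of positive measure.
\end{thm}

In each direction, the theorem allows a null family of lines with larger slices. Mattila \cite[Section 6.4]{Mat15} asked how much of the set these lines can cover. We use the terminology of D\k{a}browski, Orponen and Wang \cite{DOW}.

\begin{definition}
Let $K\subset\R^2$ be bounded, with $\Hd K=t\ge1$. A line $\ell$ is \emph{heavy} if $\Hd(K\cap\ell)>t-1$. For $s>t-1$, it is \emph{$s$-heavy} if $\Hd(K\cap\ell)\ge s$. The parts of $K$ covered by the heavy and the $s$-heavy lines parallel to $e\in S^1$ are denoted $H(K,e)$ and $H(K,e,s)$, and
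\[
\mathfrak h(K):=\operatorname*{ess\,sup}_{e\in S^1}\Hd H(K,e).
\]
Finally, $\overline H(K,e)\supset H(K,e)$ is the part of $K$ covered by the lines $\ell$ parallel to $e$ with $\Bd(K\cap\ell)>t-1$.
\end{definition}

For general sets, the problem was solved in \cite{DOW}: the sharp bound is $\mathfrak h(K)\le\min\{t,3-t\}$. The extremal sets are unions of two Cantor sets with very different branching, so they are far from regular. Recall that a compact set $K$ is \emph{Ahlfors $t$-regular} if it is the support of a measure $\mu$ with $\mu(B(z,r))\sim r^t$ for $z\in K$ and $0<r\le\diam K$. For such sets a much better bound holds \cite[Theorem 1.3]{D}.

\begin{thm}[D\k{a}browski]\label{t:dab}
If $K\subset\R^2$ is compact and Ahlfors $t$-regular, $t\in(1,2]$, then $\Hd\overline H(K,e)\le1$ for almost every $e\in S^1$.
\end{thm}

The sharpness of this bound is the subject of \cite[Question 1.6]{D}, and the regular case is raised again in \cite{DOW}. To our knowledge, it was not even known whether an Ahlfors-regular set can have a single heavy line in each of positively many directions.

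There were reasons to think that it cannot. Shmerkin \cite{Sh} and Wu \cite{Wu} proved that products of $\times2$- and $\times3$-invariant sets have no heavy lines outside the coordinate directions. Orponen \cite{O} showed that regularity alone forces the projections to have maximal upper box dimension, outside a zero-dimensional set of directions. Moreover, by recent work of Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}, which builds on \cite{OS}, a set containing an Ahlfors $s$-regular subset of a line in almost every direction has dimension at least $1+s$. So the heavy slices cannot themselves be regular. Our main result is that they exist nevertheless.

\begin{thm}\label{t:main}
For every $t\in[1,\frac32)$ there exist $s>t-1$ and a compact Ahlfors $t$-regular set $K\subset\R^2$ such that
\[
\Hd H(K,e,s)>s\qquad\text{for almost every }e\in S^1.
\]
In particular, almost every direction contains $s$-heavy lines. Given $\epsilon>0$, if $t$ is close enough to $1$, we may also arrange that $\Hd H(K,e,s)\ge1-\epsilon$ for almost every $e$.
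\end{thm}

Thus $K$ is an $(s,1)$-Furstenberg set whose Assouad dimension is smaller than $1+s$.

\begin{remark}
In \cite[Question 1.6]{D}, D\k{a}browski asks whether $\mathfrak h(K)\le2-t$, and notes that this would exclude heavy lines in generic directions for $t>\frac32$. This is false for general sets by \cite{DOW}. Theorem \ref{t:main} shows that for regular sets the proposed threshold $\frac32$ cannot be lowered. It also gives lower bounds for $\mathfrak h(K)$ which approach $2-t$ at both ends of the interval $[1,\frac32]$.

We do not decide whether Ahlfors $t$-regular sets with $t\ge\frac32$ can have heavy lines in positively many directions, and we do not find the optimal $s$ in Theorem \ref{t:main}.
\end{remark}

For $t=1$, the phenomenon already occurs on a Lipschitz graph.

\begin{thm}\label{t:lip}
There exist a Lipschitz function $f\colon[0,1]\to\R$ and $s>0$ such that the following holds for almost every $a\in[-1,1]$. The function $x\mapsto f(x)-ax$ has a level set of Hausdorff dimension at least $s$, and the union of its positive-dimensional level sets has Hausdorff dimension $1$.
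\end{thm}

For comparison, almost every level set of a Lipschitz function on $[0,1]$ is finite. If $f\in C^2$, then by Sard's theorem \emph{all} level sets of $f(x)-ax$ are finite for almost every $a$. The Furstenberg set estimate of Ren and Wang \cite{RW} forces $s\le\frac13$ in Theorem \ref{t:lip}.

\subsection{Sharpness of the bound $1$}
The next two theorems cover the whole range $t\in(1,2)$. The first one shows that Theorem \ref{t:dab} cannot be improved.

\begin{thm}\label{t:box}
For every $t\in(1,2)$ there exists a compact Ahlfors $t$-regular set $K\subset\R^2$ such that $\Hd\overline H(K,e)=1$ for almost every $e\in S^1$.
\end{thm}

In the second one, the slices are again measured by Hausdorff dimension, and the regularity is slightly relaxed.

\begin{thm}\label{t:near}
Let $t\in(1,2)$ and $\epsilon>0$. There exist a compact set $K\subset\R^2$ with $\mathfrak h(K)\ge1-\epsilon$, a measure $\mu$ with $\spt\mu=K$, and a function $\varphi(r)=r^{t+o(1)}$ such that
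\[
\mu(B(z,r))\sim\varphi(r),\qquad z\in K,\ 0<r\le1.
\]
\end{thm}

These sets have equal Hausdorff and box dimensions, and they are sub-uniformly distributed in the sense of \cite{DOW}. So the bound $\mathfrak h(K)\le1$, proved in \cite{DOW} for sub-uniformly distributed sets, is optimal. It also follows that no argument which tolerates $r^{o(1)}$ losses in the regularity can improve this bound for Ahlfors-regular sets.

\subsection{Further literature}
The classical examples with many heavy lines are the lattice constructions of Kaufman and Mattila \cite{KM} and Wolff \cite{W}; see also \cite[Appendix A]{DOW}. We rely on the same arithmetic mechanism: the products of slopes and $x$-coordinates stay in a small set. In those constructions the mechanism operates along a very sparse sequence of scales. The difficulty here is to keep it operating at all scales, inside a regular set.

Products of digit restriction sets with complementary digits are well-known examples of regular sets; see for instance \cite[Proposition 5.3]{Liu}. The majority rule in Section \ref{s:scales} is borrowed from K\v{r}\'i\v{z}'s example in recurrence theory \cite{K} and from Ruzsa's niveau sets \cite{R}. The last step of Section \ref{s:box} is a standard argument for limsup sets, in the spirit of Persson and Reeve \cite{PR}.

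\section{Notation and preliminaries}

\begin{notation}
We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ which is absolute or depends only on $t$. Further dependences are indicated by subscripts. For $(a,b)\in\R^2$, let $\ell_{a,b}$ be the line $y=ax+b$. For $x\in\T=\R/\Z$, the distance from $x$ to $0$ is $\|x\|$.
\end{notation}

\begin{notation}[Digits]
For $E\subset\N=\{1,2,\ldots\}$, write $E(k):=|E\cap[1,k]|$, and $\dd(E):=\lim E(k)/k$ when the limit exists. A set with density $\dd(E)$ has subsets of every density in $[0,\dd(E)]$. We set
\[
\val{\omega}:=\sum_{j\in E}\omega_j2^{-j}\quad\text{for }\omega\in\{0,1\}^E,\qquad A_E:=\{\val\omega:\omega\in\{0,1\}^E\}.
\]
If $\omega$ is chosen uniformly at random, then $\val\omega$ lies in a given interval of length $2^{-k}$ with probability $\lesssim2^{-E(k)}$. Consequently $\Hd A_E=\dd(E)$.

For $t\in[1,2)$, let $P=P_t\subset\N$ be the set with $P(k)=\lfloor(t-1)k\rfloor$ for all $k$.
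\end{notation}

The first lemma shows that it is enough to find a family of heavy lines of dimension greater than $1$. Consider the projective maps
\[
\psi_\lambda(x,y):=\frac{(x,y)}{1+\lambda x},\qquad\lambda\in\R.
\]
The map $\psi_\lambda$ sends $\ell_{a,b}$ into $\ell_{a-\lambda b,b}$. As $\lambda\to0$, it tends to the identity in $C^1$ on bounded sets. We always take $\lambda$ so small that $\psi_\lambda$ is $2$-bi-Lipschitz on the set under consideration.

\begin{lemma}\label{l:proj}
Let $K,\mathcal L\subset\R^2$ be compact, with $\Hd\mathcal L>u>1$. Assume that $\Hd(K\cap\ell_{a,b})\ge s>0$ for all $(a,b)\in\mathcal L$. Then, for almost every small $\lambda$, there is a set of slopes $c$ of positive measure for which the parallel lines
\[
\ell_{c,b},\qquad(a,b)\in\mathcal L,\ a-\lambda b=c,
\]
cover a subset of $\psi_\lambda(K)$ of dimension at least $u-1+s$.
\end{lemma}

\begin{proof}
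Apply Theorem \ref{t:mar} to a compact subset of $\mathcal L$ of positive and finite $\mathcal H^u$ measure. For almost every $\lambda$, we get positively many $c$ such that $\{b:(c+\lambda b,b)\in\mathcal L\}$ has dimension at least $u-1$. For each $b$ in this set, $\Hd(\psi_\lambda(K)\cap\ell_{c,b})\ge s$. It remains to use Eilenberg's inequality \cite[2.10.25]{F},
\[
\int^*\mathcal H^{s'}(E\cap\ell_{c,b})\,d\mathcal H^m(b)\lesssim_{c,m,s'}\mathcal H^{s'+m}(E),\qquad E\subset\R^2,
\]
with $s'<s$ and $m<u-1$.
\end{proof}

The second lemma turns positively many directions into almost all of them.

\begin{lemma}\label{l:glue}
Let $K_1,K_2,\ldots\subset\R^2$ be compact Ahlfors $t$-regular sets with uniformly bounded constants. There is a compact Ahlfors $t$-regular set which contains a homothetic copy of $RK_m$, for every $m$ and every rotation $R$ by a rational multiple of $\pi$.
\end{lemma}

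\begin{proof}
Enumerate the sets $RK_m$. Rescale the $n$th one to have diameter $2^{-n}/10$, translate it to contain $(2^{-n},0)$, and add the origin to the union. The pieces with $2^{-n}\le10r$ have total mass $\lesssim r^t$, and a ball of radius $r$ meets boundedly many of the others. This gives upper regularity. A ball of radius $r\le1$ centred on the set either is centred on a piece of diameter $\gtrsim r$, or contains a piece of diameter $\sim r$. This gives lower regularity.
\end{proof}

Recall here that the rational rotations of a subset of $S^1$ of positive measure cover almost all of $S^1$.

\section{Three sets of scales}\label{s:scales}

This section contains the combinatorial part of the construction. Below, $S$ will be the set of digits of the slices, $D$ the set of digits of the slopes, and $C$ a set of digits which their products must avoid.

\begin{definition}
A set $C\subset\N$ is \emph{stable} if $\dd(C)$ exists and, for all $k$ outside a set of density zero, $\N\cap[k-\sqrt k,k+\sqrt k]$ is either contained in $C$ or disjoint from $C$.

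A triple $(S,D,C)$ of stable sets is \emph{admissible} if $\dd(C)>0$ and, for every $\epsilon>0$, there exists $k_0$ such that
\begin{equation}\label{e:adm}
|i+j-k|>\sqrt k\qquad\text{whenever }i\in D,\ j\in S,\ k\in C,\ k\ge k_0,\ i\ge\epsilon k.
\end{equation}
\end{definition}

\begin{proposition}\label{p:scales}
Let $\eta>0$.
\begin{itemize}
\item[(i)] There is an admissible triple $(C,D,C)$ with $\dd(C)\ge\frac12-\eta$ and $\dd(D)>0$.
\item[(ii)] There is an admissible triple $(C,D,C)$ with $\dd(C)\le\eta$ and $\dd(D)\ge1-\eta$.
\item[(iii)] There is $c\in(0,\eta]$ such that for every $\sigma\in(0,1)$ there is an admissible triple $(S,D,C)$ with $\dd(S)=\sigma$, $\dd(D)\ge1-\sigma-\eta$ and $\dd(C)=c$.
\end{itemize}
\end{proposition}

To see the idea for (i), let $C$ be one half of a long period, and let $D$ be a short arc around the half-period. Then $C+D$ nearly misses $C$. The margin $\sqrt k$ forces the period to grow with $k$, and an abrupt change of period would destroy this property. We therefore let $L$ different periods vote on whether $k\in C$, and replace the voters one at a time. For large $L$, one replacement rarely changes the outcome.

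Fix an integer $L\ge50$, and write $N_n:=n!$. For $j\ge N_{L+1}$, define $n(j)$ by $N_{n(j)+1}\le j<N_{n(j)+2}$, and set
\[
\theta(j):=\Big(\frac j{N_n},\frac j{N_{n-1}},\ldots,\frac j{N_{n-L+1}}\Big)\in\T^L,\qquad n=n(j).
\]
We call $\{j:n(j)=n\}$ the \emph{$n$th stage}. On this stage,
\begin{equation}\label{e:sqrt}
\sqrt j\le\sqrt{N_{n+2}}=o(N_{n-L})\qquad\text{as }n\to\infty.
\end{equation}

\begin{lemma}\label{l:equi}
If $\mathcal A\subset\T^L$ has null boundary, then $\theta^{-1}(\mathcal A)$ is stable, and its density is the Haar measure $|\mathcal A|$.
\end{lemma}

\begin{proof}
The $n$th stage consists of full periods of $\theta$, of length $N_n$. Fix $h\in\Z^L\setminus\{0\}$. For large $n$, the number $\sum_lh_l/N_{n-l+1}$ is non-zero and has modulus less than $1$, since $N_{m+1}/N_m\to\infty$. Hence $e^{2\pi ih\cdot\theta(j)}$ has mean zero over each period. As $N_{n(j)}=o(j)$, the sequence $\theta(j)$ is equidistributed by Weyl's criterion. This gives the density.

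Suppose that $[k-\sqrt k,k+\sqrt k]$ meets both $\theta^{-1}(\mathcal A)$ and its complement. Then either this interval contains an endpoint of a stage, or $\theta(k)$ lies within $o(1)$ of the compact null set $\partial\mathcal A$, by \eqref{e:sqrt}. Both events have density zero.
\end{proof}

Define $F(\theta):=\sum_{l=1}^L\cos(2\pi\theta_l)$, and
\[
\mathcal Z:=\{\theta:\|\theta_l-\tfrac12\|\le\tfrac1L\text{ for all }l\},\qquad
\mathcal G:=\{\theta:\|\theta_l-\tfrac12\|>\tfrac2L\text{ for }l=1,2\}.
\]

\begin{lemma}\label{l:vote}
Let $\epsilon>0$, and let $k$ be large in terms of $\epsilon$ and $L$. Suppose that $i,j\in\N$ satisfy $|i+j-k|\le\sqrt k$ and $i\ge\epsilon k$. Write $\{i,k\}=\{m,m'\}$, and assume that $\theta(m)\in\mathcal G$ and $\theta(m')\in\mathcal Z$. Then
\[
|F(\theta(m))+F(\theta(j))|<21.
\]
\end{lemma}

\begin{proof}
Let $n:=n(k)$. Since $\epsilon k\le i\le2k$, we have $|n(i)-n|\le1$.

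Suppose first that $j<N_{n-2}$. Then $|i-k|\le N_{n-1}/L$ by \eqref{e:sqrt}. With $l:=\min\{n(i),n\}\ge n-1$, the numbers $i/N_l$ and $k/N_l$ are among the first two coordinates of $\theta(i)$ and $\theta(k)$, respectively, and they differ by at most $1/L$. This contradicts the definitions of $\mathcal Z$ and $\mathcal G$.

Thus $N_{n-2}\le j\le2k$, so $n-3\le n(j)\le n+1$. The $L-4$ periods $N_l$ with $n-L+2\le l\le n-3$ then appear in each of $\theta(i)$, $\theta(j)$ and $\theta(k)$. For these periods $|i+j-k|\le N_l/L$, by \eqref{e:sqrt}. It follows that $(k-j)/N_l$ lies within $2/L$ of $\frac12$ in $\T$ if $m'=i$, and that $(i+j)/N_l$ does so if $m'=k$. In both cases,
\[
|\cos(2\pi m/N_l)+\cos(2\pi j/N_l)|\le4\pi/L.
\]
Summing over $l$, and bounding the eight remaining cosines trivially, we obtain the bound $4\pi+8<21$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:scales}]
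With respect to Haar measure, $F$ is a sum of $L$ independent, identically distributed, symmetric random variables, and its level sets are null. By the central limit theorem, for large $L$ we have
\[
\sup_{\kappa\in\R}|\{|F-\kappa|\le21\}|\le\eta/2,\qquad|\{F\ge L/2\}|\le\eta/2.
\]
We may also assume that $|\T^L\setminus\mathcal G|\le8/L\le\eta/2$ and $c:=|\mathcal Z|=(2/L)^L\le\eta$. In the three cases, let $S,D,C$ be the preimages under $\theta$ of the following sets:
\[
\begin{array}{c|c|c|c}
&S&D&C\\\hline
\text{(i)}&\{F>11\}\cap\mathcal G&\mathcal Z&\{F>11\}\cap\mathcal G\\
\text{(ii)}&\mathcal Z&\{F<L/2\}\cap\mathcal G&\mathcal Z\\
\text{(iii)}&\{F>\kappa\}&\{F>21-\kappa\}\cap\mathcal G&\mathcal Z
\end{array}
\]
In (iii), we choose $\kappa$ so that $|\{F>\kappa\}|=\sigma$. Stability and the density bounds follow from Lemma \ref{l:equi} and the symmetry of $F$.

If \eqref{e:adm} failed for some large $k$, Lemma \ref{l:vote} would apply. However, the sum $F(\theta(m))+F(\theta(j))$ exceeds $21$ in cases (i) and (iii). In case (ii) it is at most $L/2-L\cos(2\pi/L)<-21$.
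\end{proof}

\section{Sheared product sets}\label{s:shear}

\subsection{The general idea}
Let $(C,D,C)$ be admissible. The product $A_C\times A_{\N\setminus C}$ is Ahlfors $1$-regular. If $a\in A_D$ and $x\in A_C$, then the digits of $ax$ lie near $D+C$. If $D+C$ stayed away from $C$, the lines $y=ax+b$ would therefore meet the product in large sets.

However, \eqref{e:adm} only controls the effect of the $i$th digit of $a$ up to the position $i/\epsilon$. Before this time runs out, we \emph{record} that digit in an unused digit of $x$. From then on its contribution to $ax$ is a function of $x$, and we absorb it into a shear of the product. The remaining unused digits of $x$ record further digits of $a$, which enlarges the line family. The result is the following.

\begin{proposition}\label{p:shear}
Let $(S_0,D,C)$ be admissible. Let $S,X,Y\subset\N$ be sets with densities, such that
\[
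S\subset S_0\cap X,\qquad\N\setminus C\subset Y,\qquad w:=\dd(X)-\dd(S)>0.
\]
Let $u<\dd(Y)+\min\{\dd(D)+w,1\}$. Then there is a map $\Theta\colon\{0,1\}^X\to[0,1]$ such that $\Theta$ and the set
\[
K:=\{(\val\omega,\Theta(\omega)+\val\tau):\omega\in\{0,1\}^X,\ \tau\in\{0,1\}^Y\}
\]
have the following properties.
\begin{itemize}
\item[(K1)] If $\omega,\omega'$ agree on $X\cap[1,k]$, then $|\Theta(\omega)-\Theta(\omega')|\le3\cdot2^{-k}$.
\item[(K2)] $K$ is the support of a probability measure $\mu$ with $\mu(B(z,2^{-k}))\sim2^{-X(k)-Y(k)}$ for all $z\in K$ and $k\ge0$.
\item[(K3)] There is a compact set $\mathcal L\subset[0,1]\times[-1,1]$ with $\Hd\mathcal L>u$ such that $\Hd(K\cap\ell_{a,b})\ge\dd(S)$ for all $(a,b)\in\mathcal L$.
\end{itemize}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Recording the digits of the slope}
Fix $\epsilon\in(0,w/2)$ so small that
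\[
u<\dd(Y)+\min\{\dd(D)+w-2\epsilon,1\}.
\]
Split $X\setminus S$ into sets $W_1$ and $W_2$ of densities $\epsilon$ and $w-\epsilon$. Choose $E\subset\N\setminus D$ with density $\min\{w-2\epsilon,1-\dd(D)\}$.

Let $T$ send the $m$th element of $D$ to the $m$th element of $W_1$, and the $m$th element of $E$ to the $m$th element of $W_2$. Then $T\colon D\cup E\to X\setminus S$ is injective. Comparing densities, we see that for large $i$,
\begin{equation}\label{e:T}
T(i)\le2i/\epsilon\quad\text{if }i\in D,\qquad T(i)\le i\quad\text{if }i\in E.
\end{equation}
Let $I:=(D\cup E)\cap[i_0,\infty)$, where $i_0$ is large. Then $\dd(I)+\dd(Y)>u$.

Fix an integer $m_0\ge4$ with $\sum_{m\ge m_0}m2^{-\sqrt m/2}<1$, and define
\[
B:=\N\setminus C,\qquad B^\circ:=\{m\ge m_0:[m-\tfrac12\sqrt m,m]\cap C=\emptyset\}.
\]
Since $C$ is stable, $B\setminus B^\circ$ has density zero.

\begin{claim}\label{c:unrec}
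If $i_0$ is large enough, then $i+j\in B^\circ$ whenever $i\in I$, $j\in S$ and $i+j<T(i)$.
\end{claim}

\begin{proof}
Write $m:=i+j\ge i_0$. By \eqref{e:T}, we have $i\in D$ and $m\le2i/\epsilon$. Any $k\in C\cap[m-\frac12\sqrt m,m]$ would satisfy $|i+j-k|\le\sqrt k$ and $i\ge\epsilon k/2$. For large $i_0$, this contradicts \eqref{e:adm}.
\end{proof}

The next claim says that carries do not leave $B$.

\begin{claim}\label{c:carry}
If $r_m\in\{0,1,\ldots,m\}$ for $m\in B^\circ$, then $\sum_{m\in B^\circ}r_m2^{-m}\in A_B$.
\end{claim}

\begin{proof}
Since $C$ is infinite, $B$ splits into finite maximal intervals $[p,q]$. If $m\in B^\circ\cap[p,q]$, then $m-\frac12\sqrt m>p-1$. Therefore
\[
\sum_{m\in B^\circ\cap[p,q]}r_m2^{-m}\le2^{1-p}\sum_{m\ge m_0}m2^{-\sqrt m/2}<2^{1-p}.
\]
The left hand side is a multiple of $2^{-q}$, so it lies in $A_{[p,q]}$. Now sum over the intervals.
\end{proof}

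\subsection{The set $K$}
We define
\begin{equation}\label{e:Theta}
\Theta(\omega):=\sum_{\substack{i\in I,\ j\in S\\ i+j\ge T(i)}}\omega_{T(i)}\,\omega_j\,2^{-i-j}.
\end{equation}
If $\omega,\omega'$ agree up to position $k$, only the terms with $j>k$ or $T(i)>k$ can differ. Since $T$ is injective,
\[
|\Theta(\omega)-\Theta(\omega')|\le\sum_{i\ge1}\sum_{j>k}2^{-i-j}+\sum_{i:T(i)>k}2\cdot2^{-T(i)}\le3\cdot2^{-k}.
\]
This proves (K1).

Let $\mu$ be the image of the uniform measure on $\{0,1\}^X\times\{0,1\}^Y$ under the continuous map
\[
\Phi(\omega,\tau):=(\val\omega,\Theta(\omega)+\val\tau).
\]
Fixing the digits up to position $k$ determines a cylinder of mass $2^{-X(k)-Y(k)}$. Call the \emph{base point} of this cylinder the image under $\Phi$ of its element with no non-zero digits after $k$. By (K1), the image of the cylinder lies within $5\cdot2^{-k}$ of the base point.

Distinct base points of level $k$ are $2^{-k}$-separated. Indeed, if the sequences $\omega$ differ, then the first coordinates are separated, and otherwise the second coordinates are. Hence a ball of radius $2^{-k}$ meets the images of boundedly many cylinders of level $k$. If it is centred on $K$, it also contains the image of a cylinder of level $k+4$. This proves (K2).

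\subsection{The line family}
Let $Y':=B^\circ\cup(Y\cap C)$, so that $\dd(Y')=\dd(Y)$. For $\alpha\in\{0,1\}^I$ and $\beta\in\{0,1\}^{Y'}$, consider the line
\begin{equation}\label{e:line}
y=\val\alpha(x-x_\alpha)+\val\beta,\qquad\text{where }x_\alpha:=\sum_{i\in I}\alpha_i2^{-T(i)}.
\end{equation}
Let $\mathcal L$ be the compact set of the corresponding pairs $(\val\alpha,\val\beta-\val\alpha x_\alpha)$.

Choose $\alpha$ and $\beta$ uniformly at random, and fix a square of side $2^{-k}$. The first coordinate of the pair lies in the appropriate interval with probability $\lesssim2^{-I(k)}$. Given $\alpha$, the second coordinate does so with probability $\lesssim2^{-Y'(k)}$. By the mass distribution principle,
\[
\Hd\mathcal L\ge\dd(I)+\dd(Y)>u.
\]

It remains to estimate the slices. Fix $\alpha,\beta$, and let $\xi\in\{0,1\}^S$ be arbitrary. Define $\omega\in\{0,1\}^X$ by $\omega_j=\xi_j$ for $j\in S$, by $\omega_{T(i)}=\alpha_i$ for $i\in I$, and by zero elsewhere. Then $\val\omega=x_\alpha+\val\xi$. By \eqref{e:Theta}, the height of the line \eqref{e:line} above this point is
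\[
\val\alpha\val\xi+\val\beta=\Theta(\omega)+\Bigg[\sum_{\substack{i\in I,\ j\in S\\ i+j<T(i)}}\alpha_i\xi_j2^{-i-j}+\sum_{m\in B^\circ}\beta_m2^{-m}\Bigg]+\sum_{m\in Y\cap C}\beta_m2^{-m}.
\]
There are fewer than $m$ pairs $(i,j)$ with $i+j=m$. So, by Claims \ref{c:unrec} and \ref{c:carry}, the expression in brackets lies in $A_B$. The last sum lies in $A_{Y\cap C}$. As $Y$ is the disjoint union of $B$ and $Y\cap C$, the height belongs to $\Theta(\omega)+A_Y$.

We have shown that $K$ contains every point of the line \eqref{e:line} above the set $x_\alpha+A_S$, which has dimension $\dd(S)$. This proves (K3), and Proposition \ref{p:shear}.\qed

\section{Examples with heavy lines}

\subsection{Ahlfors-regular sets}
\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:scales}(i), there is an admissible triple $(C,D,C)$ with $\dd(C)>t-1$ and $\dd(D)>0$. Choose $s$ with
\begin{equation}\label{e:s}
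t-1<s<\min\{\dd(C),\,t-1+\dd(D)\},
\end{equation}
and let $S\subset C$ have density $s$. With $P=P_t$, set
\[
X:=C\cup P,\qquad Y:=(\N\setminus C)\cup P.
\]
By stability, $C\cap[1,k]$ consists of $o(k)$ intervals, and $|P\cap J|=(t-1)|J|+O(1)$ for every interval $J$. Hence $X$ and $Y$ have densities. Moreover,
\[
X(k)+Y(k)=k+P(k)=tk+O(1).
\]
Thus the set $K$ of Proposition \ref{p:shear} is Ahlfors $t$-regular. Since $w=\dd(X)-s>0$, the upper limit for $u$ in that proposition is
\[
\min\{t-s+\dd(D),\ \dd(Y)+1\}.
\]
This exceeds $1$ by \eqref{e:s}, so we may take $u>1$. By (K3) and Lemma \ref{l:proj}, for a suitable $\lambda$ the Ahlfors $t$-regular set $\psi_\lambda(K)$ satisfies
\[
\Hd H(\psi_\lambda(K),e,s)\ge u-1+s>s
\]
for positively many $e$. Lemma \ref{l:glue} yields a set with the same property for almost every $e$.

For the last assertion, take the triple from Proposition \ref{p:scales}(ii), with $\eta$ small. The argument above applies whenever $t-1<\dd(C)$. Now $\dd(Y)+\dd(D)\ge2-2\eta$, so we may take $u=2-3\eta$. This gives the lower bound $1-3\eta$.
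\end{proof}

\begin{remark}
If $(C,D,C)$ is admissible and $i\in D$ is large, then $i+C$ misses $C\cap[i,i/\epsilon]$. So $\dd(C)\le\frac12$ whenever $D$ is infinite. This is where the restriction $t<\frac32$ comes from.
\end{remark}

\subsection{Lipschitz graphs}
\begin{proof}[Proof of Theorem \ref{t:lip}]
Fix $\eta\in(0,\frac1{10}]$, and take $(C,D,C)$ from Proposition \ref{p:scales}(ii). Set
\[
Y:=\N\setminus C,\qquad X:=\{k\in2\N:\Z\cap[k-10,k+10]\subset C\}.
\]
By stability, $\dd(X)=\dd(C)/2$. Let $S\subset X$ have density $s_\eta:=\dd(C)/4$, and apply Proposition \ref{p:shear} with $u=2-3\eta$.

We claim that no chord of $K$ has slope in $(11,500)$. Let $(x,y)=\Phi(\omega,\tau)$ and $(x',y')=\Phi(\omega',\tau')$ be distinct points of $K$. Let $m$ be the first position where $(\omega,\tau)$ and $(\omega',\tau')$ differ.

Suppose that $m\in X$. Since $X$ consists of even numbers, $|x-x'|\ge\frac23\cdot2^{-m}$. The sequences $\tau,\tau'$ agree up to position $m$, so (K1) gives $|y-y'|\le7\cdot2^{-m}$. The slope is at most $11$ in absolute value.

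Suppose that $m\in Y$, and let $q$ be the right endpoint of the maximal interval of $Y$ containing $m$. Since $q+1\notin Y$, we have $|\val\tau-\val{\tau'}|\ge2^{-q-1}$. The sequences $\omega,\omega'$ agree up to position $q+10$. Hence $|x-x'|\le2^{-q-10}$ and $|y-y'|\ge(2^9-3)2^{-q-10}$. This proves the claim.

Choose $\lambda$ in Lemma \ref{l:proj} so small that no chord of $\psi_\lambda(K)$ has slope in $[20,400]$. The slopes $c$ in that lemma lie in $[-1,2]$. Then apply the linear map $(x,y)\mapsto(x-y/100,y)$, which makes the slope $100$ vertical. The image of $\psi_\lambda(K)$ lies on the graph of a function $g_\eta\colon[-1,2]\to\R$ with an absolute Lipschitz constant. Moreover, there is a set $G_\eta\subset[-3,3]$ of positive measure with the following property. For $a\in G_\eta$, the level sets of $g_\eta(x)-ax$ of dimension at least $s_\eta$ cover a set of dimension at least $1-3\eta$.

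Finally, enumerate the functions $g_\eta(x)+rx$, where $\eta\in\{\frac1{10},\frac1{11},\ldots\}$ and $r\in\mathbb Q\cap[-4,4]$. Rescale and translate the $n$th graph to lie above $[2^{-n},2^{1-n}]$, in such a way that consecutive graphs join. The result is the graph of a Lipschitz function $f$ on $[0,1]$. For almost every $a\in[-1,1]$ and for every such $\eta$, we have $a-r\in G_\eta$ for some rational $r\in[-4,4]$. The theorem follows with $s=s_{1/10}$.
\end{proof}

\subsection{Nearly regular sets}
\begin{proof}[Proof of Theorem \ref{t:near}]
Let $0<\eta<\frac14\min\{\epsilon,2-t\}$. Take $c$ from Proposition \ref{p:scales}(iii), and let $(S_0,D,C)$ be the triple corresponding to $\sigma:=t-1+c$. Set $X:=S_0$ and $Y:=\N\setminus C$, and let $S\subset X$ have density $s:=t-1+c/2$. Then $X(k)+Y(k)=tk+o(k)$, and
\[
\dd(Y)+\dd(D)\ge(1-c)+(1-\sigma-\eta)\ge3-t-3\eta.
\]
Apply Proposition \ref{p:shear} with $u:=3-t-4\eta>1$, and then Lemma \ref{l:proj}. By (K2), the set $\psi_\lambda(K)$ carries a measure of the required kind, with $\varphi(r)=2^{-X(k)-Y(k)}$ for $2^{-k-1}<r\le2^{-k}$. In particular, it has dimension $t$. Since $s>t-1$,
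\[
\mathfrak h(\psi_\lambda(K))\ge u-1+s\ge1-\epsilon.\qedhere
\]
\end{proof}

\section{Sharpness for box dimension}\label{s:box}

In this section we prove Theorem \ref{t:box}. A slice can have large upper box dimension because of a few short segments, so we will attach many small bushes of segments to a product set.

Fix $t\in(1,2)$, $s\in(t-1,t/2)$ and $1<u<v<t+1-2s$. Note that $v<2$. Let $A:=A_{P_t}$. This set is Ahlfors $(t-1)$-regular and contains $0$. Let $\sigma$ be its natural probability measure, and let $K_0:=A\times[-3,3]$.

\subsection{The building block}
Let $\delta\ll\rho$ be dyadic numbers with $\rho\sim\delta^{1-s}$. The cone
\[
\Gamma:=\{(x,\alpha x):\rho\le x\le2\rho,\ \alpha\in A\}
\]
is Ahlfors $t$-regular. In every closed dyadic $\delta$-square which meets the $4\delta$-neighbourhood of $\Gamma$, place a homothetic copy of $A\times[0,1]$. Let $M$ be the union of these copies.

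The set $M$ is Ahlfors $t$-regular with a constant depending only on $t$, since it looks like $\Gamma$ above the scale $\delta$, and like $A\times[0,1]$ below it. It contains the left edges of all the squares. This gives the following property.
\begin{itemize}
\item[(M)] If a line stays within vertical distance $3\delta$ of $y=\alpha x$ above $[\rho,2\rho]$, for some $\alpha\in A$, then it meets $M$ above every point of $\delta\Z\cap[\rho,2\rho]$.
\end{itemize}
Such a line contains $\gtrsim\delta^{-s}$ points of $M$ which are $\delta$-separated.

\subsection{The set $K$}
Let $p_n$ be the $n$th element of $P_t$. Let $A^n\subset A\cap[2^{-p_n},2^{1-p_n}]$ consist of the points whose first non-zero digit is at position $p_n$. For each $n$ we will choose very small scales $\delta=\delta_n$ and $\rho=\rho_n$ as above, with $\rho_n\le2^{-p_n}/100$.

Let $V_n$ be the product of a maximal $\rho$-separated subset of $A^n$ with $\rho\Z\cap[-3,3)$. Then $|V_n|\gtrsim_n\rho^{-t}$. For $z=(x_z,y_z)\in V_n$, choose $\theta_z\in[-2,2]$ and $h_z\in[0,\rho]$ independently and uniformly at random. Set
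\[
M_z:=\{(x_z+x,\ y_z+h_z+\theta_zx+y):(x,y)\in M\},\qquad K:=K_0\cup\bigcup_n\bigcup_{z\in V_n}M_z.
\]

For all choices, $K$ is compact and Ahlfors $t$-regular, with a constant depending only on $t$. Indeed, $M_z\subset B(z,20\rho_n)$, and the balls $B(z,40\rho_n)$, $z\in V_n$, $n\in\N$, are centred on $K_0$ and have bounded overlap. Consider a ball of radius $r$. The sets $M_z$ with $\rho_n\le r$ which meet it have total mass $\lesssim r^t$, by the regularity of $K_0$. Only boundedly many sets $M_z$ with $\rho_n>r$ meet it. For the lower bound at a point of $M_z$, use $M_z$ if $r\le40\rho_n$, and $K_0$ otherwise.

\subsection{The line family}
For $z\in V_n$, and for fixed $\theta_z,h_z$, let $\nu_z$ be the law of $(a,b)$, where
\[
a=\theta_z+\alpha+(\delta/\rho)\zeta_1,\qquad b=y_z+h_z-ax_z+\delta\zeta_2.
\]
Here $\alpha,\zeta_1,\zeta_2$ are independent, $\alpha$ has law $\sigma$, and $\zeta_1,\zeta_2$ have a fixed continuous density supported in $[0,1]$. The measure $\nu_z$ has a continuous density. By (M), if $(a,b)\in\spt\nu_z$, then $\ell_{a,b}\cap K$ contains $\gtrsim\delta^{-s}$ points which are $\delta$-separated.

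The density of $a$ is $\lesssim(\delta/\rho)^{t-2}\sim\delta^{s(t-2)}$, and the conditional density of $b$ is $\lesssim\delta^{-1}$. So every ball of radius $r$ has $\nu_z$ measure $\lesssim\delta^{s(t-2)}r\min\{1,r/\delta\}$. Since $1<v<2$, the $v$-energy satisfies
\[
I_v(\nu_z):=\iint|p-p'|^{-v}\,d\nu_z(p)\,d\nu_z(p')\lesssim_v\delta^{s(t-2)+1-v}.
\]

Let $\nu_n:=24|V_n|^{-1}\sum_{z\in V_n}\nu_z$. The measure $\mathbb E\nu_n$ is supported in a fixed bounded set. Its density is at most $1$, and equals $1$ on $[0,1]^2$. This is because $\theta_z$ is uniform on $[-2,2]$, and $y_z+h_z$ is uniform on $[-3,3]$ after averaging over $y_z$. By independence,
\[
\mathbb EI_v(\nu_n)\le I_v(\mathbb E\nu_n)+O_v\big(|V_n|^{-1}\delta^{s(t-2)+1-v}\big)=O_v(1)+O_{n,v}(\delta^{t+1-2s-v}).
\]
Also, the variance of $\nu_n(Q)$ is $\lesssim|V_n|^{-1}$ for every square $Q$. We choose $\delta_n$ small enough and use the inequalities of Markov and Chebyshev. This lets us fix the parameters $\theta_z,h_z$ so that $I_v(\nu_n)\lesssim_v1$, and so that $|\nu_n(Q)-|Q||\le2^{-3n}$ for all dyadic squares $Q\subset[0,1]^2$ of side $2^{-n}$. In particular, the restrictions of $\nu_n$ to $[0,1]^2$ converge weakly to Lebesgue measure.

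Let $f_n$ be the density of $\nu_n$. If $g\ge0$ is continuous and supported in $[0,1]^2$, then
\[
\int gf_n\to\int g\qquad\text{and}\qquad I_u(gf_n)\to I_u(g).
\]
For the second limit, note that the pairs at distance at most $r$ contribute $\lesssim_v\|g\|_\infty^2r^{v-u}$, uniformly in $n$. The remaining pairs are handled by weak convergence.

Starting from a continuous probability density $g_0$ supported in $[0,1]^2$, we can thus choose $n_1<n_2<\cdots$ such that the functions $g_l:=g_{l-1}f_{n_l}$ satisfy $\frac12<\int g_l<2$ and $I_u(g_l)<I_u(g_0)+1$. Any weak limit of these is a non-zero measure of finite $u$-energy, supported on
\[
\mathcal L:=[0,1]^2\cap\bigcap_l\spt\nu_{n_l}.
\]
Hence $\Hd\mathcal L\ge u$.

\begin{proof}[Proof of Theorem \ref{t:box}]
Every $(a,b)\in\mathcal L$ satisfies $\Bd(K\cap\ell_{a,b})\ge s>t-1$. It also satisfies $\Hd(K\cap\ell_{a,b})\ge t-1$, because $K\supset K_0$. Let $u'\in(1,u)$. Lemma \ref{l:proj} gives an Ahlfors $t$-regular set $K'=\psi_\lambda(K)$ with
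\[
\Hd\overline H(K',e)\ge(u'-1)+(t-1)
\]
for positively many $e$. Letting $s\searrow t-1$, we may let $u'\nearrow3-t$, and the right hand side tends to $1$. The regularity constants depend only on $t$. Lemma \ref{l:glue} therefore produces a single Ahlfors $t$-regular set for which $\Hd\overline H(\cdot,e)\ge1$ for almost every $e$. The opposite inequality is Theorem \ref{t:dab}.
\end{proof}

\end{document}
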